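# ON THE LOCUS OF INTEGRAL CLASSES WITH PRESCRIBED HODGE TYPES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider a smooth projective morphism $f:X\to S$ of complex algebraic varieties, and a class $v\in H^w(X_s,\mathbb Z)$. Transport $v$ to the nearby fibers, and split it there into its Hodge components $v^{p,w-p}$. Given a set of integers $\Sigma$, one can ask where all the components with $p\notin\Sigma$ vanish. This condition defines a germ of real analytic subset of $S$.

For $w$ even and $\Sigma=\{w/2\}$, the condition says that $v$ is a Hodge class. Cattani, Deligne and Kaplan [6] proved that the Hodge classes of bounded self-intersection form an algebraic variety, finite over $S$. Their theorem was extended to mixed variations by Brosnan, Pearlstein and Schnell [5]. Bakker, Klingler and Tsimerman [3] later gave an o-minimal proof that Hodge loci are algebraic. Bakker, Grimm, Schnell and Tsimerman [2] then treated self-dual and anti-self-dual classes: there $w$ is even, and $\Sigma$ consists of all the integers of one parity. The locus they obtain need not be algebraic, but it is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$.

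In the pure cases just listed, $v$ is an eigenvector of the Weil operator, so that its Hodge norm is given by its self-intersection. This is lost when $\Sigma$ contains integers of both parities, as it must in odd weight. An example is $w=3$, $\Sigma=\{0,3\}$, known for Calabi–Yau threefolds as the attractor equation [10]. Below we find all the sets $\Sigma$ for which the theorem of [6] holds, and all those for which the theorem of [2] holds.

Let $S$ be nonsingular, and let $\mathcal V$ be a polarized variation of integral Hodge structures of any weight $w$ on $S$. We write $\mathcal V^p$ for $\mathcal V^{p,w-p}$ and $\|\ \|$ for the Hodge norm. The total space of $\mathcal V$ is an algebraic variety by [7]. "Definable" always refers to $\mathbb R_{\rm an,exp}$, and loci are given their reduced structure.

A vector is *of type* $\Sigma$ if it lies in $\bigoplus_{p\in\Sigma}\mathcal V^p$. As we deal with real vectors, we always assume $\Sigma=w-\Sigma$. The *gap* of $\Sigma$ is the least distance between two distinct elements; it is infinite for a singleton. For $K>0$, put
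$$S_\Sigma^{(K)}=\{(s,v)\ :\ v\in\mathcal V_s\text{ is integral, of type }\Sigma,\text{ and }\|v\|^2\le K\}.$$

**Theorem 1.1.**

*(i) If $\Sigma$ has gap $\ge3$, then $S_\Sigma^{(K)}$ is an algebraic variety, finite over $S$.*

*(ii) If $\Sigma$ has gap $\ge2$, then $S_\Sigma^{(K)}$ is a closed, real analytic, definable subset of the total space of $\mathcal V$. It is proper over $S$, with finite fibers.*

*(iii) Both hypotheses are necessary. For every $\Sigma$ of gap $2$, there are $S,\mathcal V,K$ such that $S_\Sigma^{(K)}$ is not complex analytic. For every $\Sigma$ of gap $1$, there are $S,\mathcal V,K$ such that it has infinitely many connected components.*

The theorem of [6] is (i) for a singleton, and that of [2] is (ii) for a parity class.

**Corollary 1.2.** *Suppose that $\Sigma$ has gap $\ge3$, and let $v\in\mathcal V_s$ be integral of type $\Sigma$. The germ at $s$ of the set where $v$ stays of type $\Sigma$ is a union of branches of algebraic subvarieties of $S$.*

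**Proof:** Take $K>\|v\|^2$, and project to $S$ the irreducible components of $S_\Sigma^{(K)}$ through $(s,v)$.

**Corollary 1.3.** *Let $f:X\to S$ be smooth and projective, and let $w\ge3$. Consider the points $s$ for which $X_s$ has a nonzero holomorphic $w$-form $\varphi$, with $\|\varphi\|^2\le K$, whose real part has integral periods. They form a closed algebraic subset of $S$.*

**Proof:** This set is the image of the union of the connected components of $S_{\{0,w\}}^{(K/2)}$ other than the zero section.

**Corollary 1.4.** *Consider all the integral $v\in\mathcal V_s$, $s\in S$, with $\|v\|^2\le K$ and with no two consecutive nonzero Hodge components. They fall into finitely many classes under parallel transport, and their norms take finitely many values.*

**Proof:** Only finitely many $\Sigma$ are involved. A definable set has finitely many connected components, and the norm is constant on each of them by 2.3 below.

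Parts (i) and (ii) of 1.1 come from a statement which does not mention types. Let $D$ be the connection on $\mathcal V$ obtained by projecting the flat connection to each $\mathcal V^p$. For a tangent vector $\xi$, let $\theta_\xi:\mathcal V^p\to\mathcal V^{p-1}$ be the Higgs field.

**Theorem 1.5.** *Let $\mathcal L\subset\mathcal V$ be a $C^\infty$ complex subbundle, stable under $D$ and under conjugation. Let $S_{\mathcal L}^{(K)}$ be the set of $(s,v)$ with $v\in\mathcal L_s$ integral and $\|v\|^2\le K$. If*
$$\theta_\xi\mathcal L\perp\mathcal L\quad\text{for all }\xi,\tag{1.5.1}$$
*then $S_{\mathcal L}^{(K)}$ has the properties listed in 1.1 (ii). If in addition*
$$\theta_\xi^2\mathcal L\perp\mathcal L\quad\text{for all }\xi,\tag{1.5.2}$$
*then it is an algebraic variety, finite over $S$.*

**Proof of 1.5 $\Rightarrow$ 1.1 (i), (ii):** Take $\mathcal L=\bigoplus_{p\in\Sigma}\mathcal V^p$.

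Other choices of $\mathcal L$ are possible. On a tensor product of $m$ variations, for instance, one may prescribe a set of multi-indices $(p_1,\dots,p_m)$ whose mutual $\ell^1$-distances are $\ge2$, respectively $\ge3$.

Purity can also be dropped. Let $\mathcal V$ be an admissible, graded-polarized variation of integral mixed Hodge structures. Fix $w$, and put $J^p=F^p\cap\bar F^{w-p}\cap W_w$. Say that $v$ is of type $\Sigma$ if it lies in $\sum_{p\in\Sigma}J^p$. Define $S_\Sigma^{(K)}$ as before, with the bound now imposed on the Hodge norm of the image $[v]$ of $v$ in ${\rm Gr}^W_w$.

**Theorem 1.6.** *Statements 1.1 (i) and (ii) hold for such mixed variations.*

From [3] we borrow the reduction theory of the Hodge metric, and the idea of deriving algebraicity from definability. Reduction theory also underlies [2]. The new step is to join an infinite sequence of integral classes by a definable path of real classes, and to differentiate along it. The argument gives no effective bound. Sections 2 to 4 prove 1.5, and Section 5 proves 1.1 (iii) and 1.6.

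## 2. Notations. Plan of the proof.

**2.1.** Let $Q$ be the polarization and $h$ the Hodge metric. By transversality, the flat connection is
$$\nabla=D+\Theta,\qquad\Theta_\xi=\theta_\xi+\theta_\xi^*\quad(\xi\text{ a real tangent vector}),$$
where $\theta_\xi^*:\mathcal V^{p}\to\mathcal V^{p+1}$ is the adjoint of $\theta_\xi$. The connection $D$ is real analytic and preserves $h$. The operator $\Theta_\xi$ is real and self-adjoint.

Along a $C^1$ path in $S$, we evaluate $D,\Theta,\theta$ on the velocity vector, and denote the flat derivative by a prime. For flat sections $a,b$ one has $h(a,b)'=-2h(\Theta a,b)$. The matrix $H$ of $h$ in a real flat frame therefore satisfies
$$H^{-1}H'=-2\Theta.\tag{2.1.1}$$

In the rest of this section, $\mathcal L$ is as in 1.5 and satisfies (1.5.1). Taking adjoints gives $\Theta_\xi\mathcal L\perp\mathcal L$. The orthogonal projection $\pi$ onto $\mathcal L$ is $D$-parallel, hence real analytic.

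**Lemma 2.2.** *Let $\beta$ be a real $C^1$ section of $\mathcal L$ along a $C^1$ path, not necessarily flat. In a real flat frame,*
$${}^t\beta H'\beta=0,\tag{2.2.1}$$
$$\|\beta'+H^{-1}H'\beta\|=\|\beta'\|.\tag{2.2.2}$$

**Proof:** The vectors $\beta$ and $D\beta$ lie in $\mathcal L$, while $\Theta\beta$ is orthogonal to $\mathcal L$. By (2.1.1), the two identities read $h(\Theta\beta,\beta)=0$ and $\|D\beta-\Theta\beta\|=\|D\beta+\Theta\beta\|$.

**Lemma 2.3.** *The set $S_{\mathcal L}^{(K)}$ is closed and real analytic, and proper over $S$ with finite fibers. The norm is locally constant on it. Under (1.5.2), it is complex analytic.*

**Proof:** Over a small ball $U\subset S$, only finitely many flat integral sections $v$ satisfy $\|v\|^2\le K$ somewhere. Fix one, and let $Z\subset U$ be the closed real analytic set where $v\in\mathcal L$. A real analytic set is locally connected, and its components are connected by piecewise $C^1$ paths. By (2.2.1), $\|v\|$ is thus locally constant on $Z$. This proves all but the last assertion.

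Assume (1.5.2), and fix $s_0\in Z$. Extend the Hodge components of $v$ at $s_0$ to flat sections $c_p$ on $U$. Let $Z'$ be the complex analytic set where $c_p\in F^p$ for all $p$. Since $\bar c_p=c_{w-p}$, we have $c_p\in\mathcal V^p$ on $Z'$. We show that $Z$ and $Z'$ have the same connected component through $s_0$.

Along a path in $Z$ starting at $s_0$, the two terms of $0=Dv+\Theta v$ are orthogonal, so both vanish. Moreover
$$h(\theta v,\theta^*v)=h(\theta^2v,v)=0,$$
so that $\theta v=\theta^*v=0$. The operators $D,\theta,\theta^*$ are homogeneous, so they kill every Hodge component of $v$. These components are then flat, and the path lies in $Z'$.

Along a path in $Z'$ starting at $s_0$, $Dc_p$ is the component in $\mathcal V^p$ of $\nabla c_p=0$. Hence $Dv=0$. As $\mathcal L$ is stable under $D$, the path lies in $Z$.

**2.4.** Let $\Delta$ be the unit disk, and suppose now that $\mathcal V$ and $\mathcal L$ are given on $\Delta^{*r}$, with unipotent monodromy. Put $s_j=e^{2\pi iz_j}$ and
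$$B=\{z\in\mathbb C^r\ :\ 0\le{\rm Re}\,z_j\le1,\ {\rm Im}\,z_j\ge1\text{ for all }j\}.$$
Over $B$, the local system is a constant lattice $V_{\mathbb Z}$, of rank $d$. By the nilpotent orbit theorem [12], the Hodge filtration is
$$F(z)=\exp\Big(\sum z_jN_j\Big)\Psi(s),\tag{2.4.1}$$
with $N_j$ commuting nilpotent endomorphisms and $\Psi$ holomorphic on $\Delta^r$. Hence the Hodge decomposition and the metric $h_z$ are definable on $B$.

Call a positive definite matrix *$c$-reduced* if it has the form
$$H={}^tn\,A^2\,n,\qquad A={\rm diag}(a_1,\dots,a_d),\quad0<a_i\le c\,a_{i+1},\tag{2.4.2}$$
where $n$ is upper triangular and unipotent, with entries bounded by $c$. Such matrices form a Siegel set. The factors $A$ and $n$ are semialgebraic functions of $H$. We use the following result of Bakker, Klingler and Tsimerman ([3], Theorem 1.5 and its proof).

**(2.4.3)** *There are a constant $c$ and finitely many bases of $V_{\mathbb Q}$ such that, for each $z\in B$, the matrix of $h_z$ in one of these bases is $c$-reduced.*

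**Lemma 2.5.** *The subspace $\mathcal L_z\subset V_{\mathbb C}$ is a definable function of $z\in B$.*

**Proof:** The Hodge decomposition identifies $\mathcal V$ with ${\rm Gr}_F\mathcal V$, and the $(0,1)$-part of $D$ with the holomorphic structure. Thus $\pi$ becomes a holomorphic endomorphism of ${\rm Gr}_F\mathcal V$. By (2.4.1), this bundle extends to $\Delta^r$, and $Q$ extends to a perfect pairing on it. Choose a holomorphic frame $(f_i)$ of the extension, compatible with the grading.

Each $f_i$ is the image of a section $\exp(\sum z_jN_j)\phi(s)$ of some $F^p$, with $\phi$ holomorphic on $\Delta^r$. Let one coordinate $s_j$ tend to $0$, the others being fixed. Schmid's norm estimates ([12], §6) bound $\|f_i\|$ by a power of $-\log|s_j|$. As $|Q(\pi f_i,f_l)|\le\|f_i\|\,\|f_l\|$, the Laurent series of $Q(\pi f_i,f_l)$ has no negative exponents. So $\pi$ extends holomorphically to $\Delta^r$. The lemma follows, since the identification of $\mathcal V$ with ${\rm Gr}_F\mathcal V$ is definable on $B$.

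The local form of our result is:

**Theorem 2.6.** *Given $K$, only finitely many $v\in V_{\mathbb Z}$ satisfy $v\in\mathcal L_z$ and $\|v\|_z^2\le K$ for some $z\in B$.*

**2.7. Proof of 2.6 $\Rightarrow$ 1.5:** We first show that $S_{\mathcal L}^{(K)}$ is definable. This can be checked on a finite étale cover. So we assume that the local monodromy is unipotent along the boundary of a normal crossings compactification $\bar S$.

Choose finitely many charts of $\bar S$ in which $S$ is $\Delta^{*a}\times\Delta^b$, and whose concentric polydisks of radius $e^{-2\pi}$ cover $\bar S$. Stratify each chart by the vanishing of the last $b$ coordinates. In this way $S$ is covered by the images of finitely many strips $B$ as in 2.4. The hypotheses on $\mathcal L$ pass to the strata.

The map from $B\times V_{\mathbb C}$ to the total space of $\mathcal V$ is definable. Indeed, it is $(z,v)\mapsto(s,\exp(-\sum z_jN_j)v)$ in a frame of the canonical extension, and that extension defines the algebraic structure. By 2.6, the inverse image of $S_{\mathcal L}^{(K)}$ is a finite union of sets
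$$\{z\in B\ :\ v\in\mathcal L_z,\ \|v\|_z^2\le K\}\times\{v\}.$$
Each is definable by 2.5. Together with 2.3, this proves the first assertion of 1.5.

By Peterzil and Starchenko [11], a closed complex analytic subset of an algebraic variety is algebraic if it is definable. Under (1.5.2), 2.3 lets us apply this to $S_{\mathcal L}^{(K)}$. Its projection to $S$ is proper and quasi-finite, hence finite.

We will obtain 2.6 from a statement about matrices.

**Theorem 2.8.** *Let $H(t)$ and $\beta(t)\in\mathbb R^d$ be definable functions of $t\gg0$, with $H(t)$ $c$-reduced. Write $\|\ \|$ for the norm given by $H(t)$. Assume that $\|\beta\|$ is bounded and that (2.2.1) and (2.2.2) hold. If the coordinates $\beta_l$ with $l>k$ are constant, then $\beta_k$ is bounded as $t\to\infty$.*

**2.9. Proof of 2.8 $\Rightarrow$ 2.6:** Fix one of the bases of (2.4.3). Let $Y$ be the set of $(z,\beta)\in B\times V_{\mathbb R}$ such that $h_z$ is $c$-reduced in this basis, $\beta\in\mathcal L_z$, and $\|\beta\|_z^2\le K$. It is definable.

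Suppose that infinitely many integral $\beta$ occur in $Y$. Let $k$ be the largest index such that their $k$-th coordinates are unbounded. Their later coordinates are bounded and have bounded denominators, so they take finitely many values. We can therefore fix $\beta_{k+1},\dots,\beta_d$ so that $|\beta_k|$ is unbounded on the corresponding slice of $Y$.

By o-minimality, the values of $|\beta_k|$ on this slice contain a half-line. Definable choice gives a definable path $(z(t),\beta(t))$ in the slice with $|\beta_k(t)|=t$. It is $C^1$ for large $t$, so 2.2 applies to it. This contradicts 2.8.

**2.10. The idea of 2.8.** Suppose that $n=1$, and put $u_i=a_i\beta_i$ and $\alpha_i=a_i'/a_i$. The two identities become
$$\sum\alpha_iu_i^2=0,\qquad\sum\alpha_iu_iu_i'=0.$$
If $\beta_k$ is unbounded, then $a_i\to0$ for $i\le k$, and the first identity forces $u_i\to0$ as well. The terms $i\le k$ of the second sum are then $\ge0$, and the $k$-th is $>0$. The remaining terms are squares, because $u_i'=\alpha_iu_i$ for $i>k$. This is impossible. Section 4 shows that the terms coming from $n$ are too small to change the outcome.

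## 3. Preliminaries.

**3.1.** The structure $\mathbb R_{\rm an,exp}$ is o-minimal [9]; for the facts used here and in 2.9, see [8]. In this section and the next, "function" means germ at $+\infty$ of a definable function of $t$. A function is $C^1$, and its derivative is definable. It is monotone, is either zero or of constant sign, and has a limit in $[-\infty,\infty]$. We call $f$ *integrable* if $\int^\infty|f|<\infty$. The symbols $O$ and $o$ compare absolute values.

**Lemma 3.2.**

*(i) If $f$ is bounded, then $f'$ is integrable.*

*(ii) If $f\to0$ and $\eta$ is integrable, then $\eta f=o(f')$.*

*(iii) If $g\to0$ and $f=O(g)$, then $f'=O(g')$.*

**Proof:** (i) follows from monotonicity.

In (ii) we may assume $f\ne0$. Then $f'/f$ is not integrable, since $\log|f|\to-\infty$. The function $|\eta f/f'|$ has a limit. If this limit were not $0$, we would have $f'/f=O(\eta)$, which is absurd.

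In (iii) we may assume $g\ne0$. The function $f'/g'$ has a limit, equal to that of $f/g$ by l'Hôpital's rule.

**3.3.** We now write the hypotheses of 2.8 in an orthonormal frame. With the notations of (2.4.2), put
$$g=An,\qquad u=g\beta,\qquad M=g'g^{-1}.$$
The Euclidean norm $|u|=\|\beta\|$ is bounded. We have $M=\alpha+\Omega$, where $\alpha$ is diagonal, $\Omega$ is strictly upper triangular, and
$$\alpha_i=\frac{a_i'}{a_i},\qquad\Omega_{il}=\frac{a_i}{a_l}\,\omega_{il}\quad(i<l),\qquad\omega=n'n^{-1}.$$
Since $n$ and $n^{-1}$ are bounded, 3.2 (i) shows that
$$\eta:=\sum_{i<l}|\omega_{il}|$$
is integrable. The ratios $a_i/a_l$, $i<l$, are bounded, so $\Omega=O(\eta)$.

From $H={}^tg\,g$ we get $gH^{-1}H'g^{-1}=M+{}^tM$. Also $g\beta'=u'-Mu$. The identities (2.2.1) and (2.2.2) thus become
$$\sum_i\alpha_iu_i^2=-{}^tu\,\Omega\,u,\tag{3.3.1}$$
$$|u'+{}^tMu|=|u'-Mu|.\tag{3.3.2}$$

## 4. Proof of 2.8

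**4.1.** We keep the notations of 3.3 and suppose, for a contradiction, that $|\beta_k|\to\infty$. The function
$$u_l/a_l=\beta_l+\sum_{j>l}n_{lj}\beta_j$$
is bounded for $l>k$, and tends to $\pm\infty$ for $l=k$. Hence $u_k\ne0$, and
$$a_k=o(u_k),\qquad u_l=O(a_l)\quad(l>k).\tag{4.1.1}$$
As $u$ is bounded, $a_k\to0$. By (2.4.2), $a_i\to0$ for all $i\le k$.

**Lemma 4.2.** *For $i\le k$, $u_i$ tends to $0$.*

**Proof:** The right side of (3.3.1) is integrable. We sort the terms on the left by the limit of $a_i$.

Suppose $a_i\to\infty$. Then $i>k$, and for every $l\ge i$ we have $a_l\to\infty$, so that $(n\beta)_l=u_l/a_l\to0$. Since $n^{-1}$ is bounded and upper triangular, $\beta_l\to0$ for $l\ge i$. These coordinates are constant, hence zero. Thus $u_i=0$.

If $a_i$ has a finite nonzero limit, then $\alpha_i=(\log a_i)'$ is integrable by 3.2 (i), and so is $\alpha_iu_i^2$.

For the remaining indices, which include all $i\le k$, we have $a_i\to0$. Then $\alpha_i$ is negative and not integrable. The corresponding terms $\alpha_iu_i^2$ are all $\le0$ and have an integrable sum, so each is integrable. The limit of $u_i$ must then be $0$.

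**4.3.** Define
$$P=\sum_{i\le k}\alpha_iu_iu_i'.$$
For $i\le k$, both $a_i$ and $u_i^2$ tend monotonically to $0$. So every term of $P$ is $\ge0$. The term $i=k$ is positive, since $u_k\neq0$. Hence $P>0$.

Applying 3.2 (ii) to $a_i$ and to $u_i$ gives $\eta=o(\alpha_i)$ and $\eta u_i=o(u_i')$. Therefore
$$\eta u_iu_i'=o(P),\qquad\eta\alpha_iu_i^2=o(P),\qquad\eta^2u_i^2=o(P)\qquad(i\le k).\tag{4.3.1}$$

**4.4.** The coordinates of index $>k$ of $u'-Mu=g\beta'$ vanish, because $g$ is upper triangular and $\beta_l'=0$ for $l>k$. Put $b=\Omega u$ and $b^*={}^t\Omega u$. Discarding the coordinates of index $>k$ on the left of (3.3.2), we find
$$\sum_{i\le k}(u_i'+\alpha_iu_i+b_i^*)^2\le\sum_{i\le k}(u_i'-\alpha_iu_i-b_i)^2,$$
that is,
$$\sum_{i\le k}(2u_i'+b_i^*-b_i)(2\alpha_iu_i+b_i^*+b_i)\le0.$$
With $\epsilon_i=|b_i|+|b_i^*|$, this gives
$$4P\le\sum_{i\le k}\big(2\epsilon_i|u_i'|+\epsilon_i^2+2\epsilon_i|\alpha_iu_i|\big).\tag{4.4.1}$$

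**Lemma 4.5.** *The right side of (4.4.1) is $o(P)$.*

**Proof:** For $i\le l\le k$, put $\rho_{il}=\rho_{li}=a_i/a_l$. These functions are bounded. For $i\le k$,
$$b_i=\sum_{l>i}\frac{a_i}{a_l}\,\omega_{il}u_l,\qquad b_i^*=\sum_{l<i}\frac{a_l}{a_i}\,\omega_{li}u_l.$$
When $l>k$, (4.1.1) gives $(a_i/a_l)u_l=O(a_i)=O(\rho_{ik}u_k)$. It follows that
$$\epsilon_i=O\Big(\eta\sum_{l\le k}\rho_{il}|u_l|\Big).\tag{4.5.1}$$

Choose $m\le k$ such that $|u_l|\le|u_m|$ for all $l\le k$. Then $\epsilon_i=O(\eta u_m)$, and $u_i'=O(u_m')$ by 4.2 and 3.2 (iii). By (4.3.1), the terms $\epsilon_i|u_i'|$ and $\epsilon_i^2$ are $o(P)$.

For the last terms we must compare $\alpha_i$ with $\alpha_l$, where $i,l\le k$. The derivative
$$\rho_{il}'=\pm\rho_{il}(\alpha_i-\alpha_l)$$
is integrable by 3.2 (i). It is therefore $o(\alpha_l)$, by 3.2 (ii) applied to $a_l$. So $\rho_{il}\alpha_i$ is $O(\alpha_l)$, as well as $O(\alpha_i)$. Hence
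$$\eta\rho_{il}|\alpha_iu_iu_l|\le\eta\rho_{il}|\alpha_i|(u_i^2+u_l^2)=O(\eta\alpha_iu_i^2)+O(\eta\alpha_lu_l^2).$$
This is $o(P)$ by (4.3.1). By (4.5.1), so is $\epsilon_i|\alpha_iu_i|$.

Since $P>0$, Lemma 4.5 contradicts (4.4.1). This proves 2.8, and with it 2.6 and 1.5.

## 5. Proofs of 1.1 (iii) and 1.6

**5.1. Proof of 1.1 (iii):** Let $\Sigma$ have gap $k\in\{1,2\}$, and choose $p$ with $p,p+k\in\Sigma$.

Let $\mathcal E$ be the variation of weight one attached to the Legendre family on $S=\mathbb P^1-\{0,1,\infty\}$. On the upper half-plane it has an integral flat basis $e,f$ such that $F^1$ is spanned by $\varphi=f+\tau e$. With $y={\rm Im}\,\tau$,
$$e=\frac{\varphi-\bar\varphi}{2iy},\qquad f=\frac{\tau\bar\varphi-\bar\tau\varphi}{2iy},\qquad\|e\|^2=\frac1y.$$

Let $T$ be a constant polarized integral Hodge structure of weight $w-k$ whose Hodge indices are $p$ and $w-k-p$. If these agree, take $T$ of rank one. Otherwise take the lattice $\mathbb Z[i]$, decomposed into the eigenlines of multiplication by $i$. Fix a nonzero $\gamma\in T_{\mathbb Z}$, and put
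$$\mathcal V={\rm Sym}^k\mathcal E\otimes T.$$
The subspaces $\varphi^k\otimes T$ and $\bar\varphi^k\otimes T$ involve only the indices $p$, $p+k$, $w-k-p$ and $w-p$. All of these lie in $\Sigma$.

If $k=1$, every vector is thus of type $\Sigma$. For each integer $m>0$, the class $me\otimes\gamma$ has squared norm $\le K$ when $y$ is large. These classes have different divisibilities in the lattice, so they lie in different connected components of $S_\Sigma^{(K)}$.

If $k=2$, the subspace $\varphi\bar\varphi\otimes T$ involves only the indices $p+1$ and $w-p-1$. Neither lies in $\Sigma$, since the gap is $2$. The coefficient of $\varphi\bar\varphi$ in $ef$ is $(\tau+\bar\tau)/(2iy)^2$. So $ef\otimes\gamma$ is of type $\Sigma$ exactly on the line ${\rm Re}\,\tau=0$. For $K$ large, $S_\Sigma^{(K)}$ has a component of real dimension one.

**5.2.** For 1.6 we need the $\mathfrak{sl}_2$-splitting of a real mixed Hodge structure (see [1], §3). It provides a real section $\sigma:{\rm Gr}_w^W\to W_w$, which is functorial and depends real analytically on the Hodge filtration.

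We use two facts about an admissible variation on $\Delta^{*r}$ with unipotent monodromy. First, (2.4.1) remains valid ([1], §4). The second is due to Brosnan and Pearlstein ([4], §2; see also [1], §5).

**(5.2.1)** *In a flat frame, $\sigma_z$ is bounded for $z\in B$.*

The passage from the pure to the mixed case by means of (5.2.1) follows [4] and [1].

**5.3. Proof of 1.6:** In a mixed Hodge structure, $J^p\cap W_{w-1}=0$. So the sum of the $J^p$ is direct, and is a real Hodge substructure, pure of weight $w$. By functoriality, $\sigma[v]=v$ for every $v$ in this sum. A real $v\in W_w$ is therefore of type $\Sigma$ if and only if
$$[v]\text{ is of type }\Sigma,\qquad v=\sigma[v],\qquad\sigma([v]^p)\in F^p\text{ for all }p.\tag{5.3.1}$$
These conditions are closed and real analytic. By 2.3, $\|[v]\|$ is locally constant where they hold. The equation $v=\sigma[v]$ bounds $v$ locally on $S$. Hence $S_\Sigma^{(K)}$ is closed, real analytic, and proper over $S$ with finite fibers.

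On a strip $B$, Theorem 2.6 applied to ${\rm Gr}_w^W$ leaves finitely many possibilities for $[v]$. By (5.2.1), the integral vector $v=\sigma_z[v]$ is bounded, so it too has finitely many possibilities. Definability now follows as in 2.7. This proves (ii).

Suppose that $\Sigma$ has gap $\ge3$. Along a $C^1$ path in $S_\Sigma^{(K)}$, write the flat vector $v$ as $\sum_{p\in\Sigma}c_p$, with $c_p=\sigma([v]^p)\in J^p$. Transversality gives
$$c_p'\in F^{p-1}\cap\bar F^{w-p-1}\cap W_w,\qquad\sum c_p'=0.$$
Assume that all the $c_p'$ lie in $W_m$, for some $m\le w$. The image of $c_p'$ in ${\rm Gr}_m^W$ has components only in types $(a,m-a)$ with $p-1\le a\le p+1$. These ranges are disjoint for distinct $p\in\Sigma$. So each image vanishes, and all the $c_p'$ lie in $W_{m-1}$. By descending induction, $c_p'=0$.

Fix a point of $S_\Sigma^{(K)}$, and extend its components $c_p$ to flat sections nearby. What precedes shows that, near this point, $S_\Sigma^{(K)}$ lies in the set where $c_p\in F^p$ for all $p$. The reverse inclusion holds because $\bar c_p=c_{w-p}$. Thus $S_\Sigma^{(K)}$ is complex analytic. As in 2.7, it is algebraic and finite over $S$.
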